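\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{lemma}[theor]{Lemma}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title{Knots, words, and polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of Turaev's theorem identifying stable equivalence classes of pointed knot diagrams with homotopy classes of nanowords over a 4-letter alphabet. The proof rests on one sign rule and two one-line computations with words. It covers curves and links as well.
\end{abstract}
\maketitle

\section{Introduction}

Since Gauss, closed curves have been recorded by listing their double points in the order in which they are visited. V.~Turaev \cite{tu2} showed that such lists, with one of four labels attached to each letter, describe knots on surfaces completely. The labeled lists are called nanowords. His theorem says that nanowords modulo three homotopy moves correspond bijectively to pointed knot diagrams modulo the stable equivalence of \cite{kk}, \cite{cks}. Our aim is a simpler proof of this theorem.

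The difficulty is that the effect of a Reidemeister move on a word depends on the orientations of the strands, on their order, and on the crossings, whereas the homotopy moves list only some of these effects. The proof in \cite{tu2} first reduces the eight oriented third moves to the braid move; such reductions are proved in \cite{os}, \cite{po}. It then examines the six orders of the three strands, and it relies on four identities derived in \cite{tu1}, Sect.\ 3.2. For injectivity, it matches twelve triples of labels with Reidemeister moves. The later accounts known to us, such as \cite{tu3}, refer back to this proof.

We use neither the reduction to the braid move nor these enumerations. A Reidemeister move takes place at a face with at most three sides. After a change of the surface, a polygon in a diagram bounds a face exactly when it turns the same way at all its vertices, and each turn is a product of signs read from the word. This rule translates all Reidemeister moves into words, and back, in one step. It also allows a single computation, applied at most twice, to bring any triangle to the form of the third homotopy move. One more computation disposes of bigons.

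The ingredients have precedents. The surface of a word and the tracing of its faces by left turns go back to Carter \cite{ca}. Sign criteria for the third move on Gauss diagrams are stated in \cite{mo} and \cite{ga}; the latter proof compares two lists of 32 configurations. Computation \eqref{flip} is a known way of trading one third move for another, see \cite{os}, Lemma 3 and \cite{po}; three instances of it are carried out separately in \cite{tu1}. Computation \eqref{kink} is taken from \cite{tu1}, cf.\ \cite{os}, Lemma 2. Our contribution is to organize the argument around the turns, so that labels, orientations, and orders need not be listed. No result of these papers is assumed.

In Sect.\ 2 we give the definitions and state the theorem. In Sect.\ 3 we express stable equivalence through polygons in words. In Sect.\ 4 we compare polygons with homotopy moves and finish the proof. Sect.\ 5 deals with links.

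Conventions. Surfaces and curves are oriented. Distinct capital letters in a word stand for distinct letters, and lower case letters stand for words, possibly empty.

\section{Nanowords and diagrams}

\subsection{Nanowords}\label{words}
A {\it nanoword} over a set $\alpha$ is a finite word in which each letter $A$ has exactly two entries and carries a {\it label} $|A|\in\alpha$. We identify nanowords that differ by a renaming of letters preserving the labels. Given an involution $\tau$ of $\alpha$ and a set $S\subset\alpha^3$, {\it homotopy} is the equivalence relation $\simeq$ generated by the moves
\begin{align*}
&\text{(H1)} & xAAy&\leftrightarrow xy, \\
&\text{(H2)} & xAByBAz&\leftrightarrow xyz &&\text{if } |B|=\tau(|A|),\\
&\text{(H3)} & xAByACzBCt&\leftrightarrow xBAyCAzCBt &&\text{if } (|A|,|B|,|C|)\in S.
\end{align*}
The homotopy classes form a monoid $\N(\alpha,S)$ under concatenation.

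We need two choices of these data. The first is $\alpha_*=\{a_+,a_-,b_+,b_-\}$, with $\tau$ exchanging $a_\pm$ and $b_\mp$, and
$$S_*=\{(c_\pm,c_\pm,c_\pm),\ (c_\pm,c_\pm,c_\mp),\ (c_\mp,c_\pm,c_\pm)\ :\ c=a,b\}.$$
The second is $\alpha_0=\{a,b\}$, with $\tau$ exchanging $a$ and $b$, and $S_0=\{(a,a,a),(b,b,b)\}$. Erasing the subscripts induces a homomorphism $\N(\alpha_*,S_*)\to\N(\alpha_0,S_0)$.

\subsection{Diagrams}
A {\it pointed curve} is a circle immersed in a surface, whose only singularities are finitely many transversal double points (crossings), together with an {\it origin} which is not a crossing. Choosing an over-going branch at every crossing gives a {\it pointed knot diagram}. A {\it stable homeomorphism} between two such objects is a homeomorphism of their regular neighborhoods which carries one to the other and respects all this structure, including both orientations.

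{\it Stable equivalence} is generated by stable homeomorphisms and by Reidemeister moves in discs not containing the origin. For curves the moves are taken without over/under information; by general position, this amounts to allowing homotopy away from the origin. We write $\mathcal K$ and $\mathcal C$ for the sets of stable equivalence classes of pointed knot diagrams and of pointed curves.

Travel once around a pointed curve or knot diagram $F$, starting at the origin, and list the crossings. Let $v_1,v_2$ be the tangent vectors at the first and second visits to a crossing $A$. Label $A$ by $a$ if $(v_1,v_2)$ is a positive basis and by $b$ otherwise. For a knot diagram, add as a subscript the sign of the crossing, that is, the sign of the basis (over-going vector, under-going vector). The result is a nanoword $w(F)$.

\begin{theor}[Turaev \cite{tu2}]\label{main}
The map $F\mapsto w(F)$ induces bijections $\mathcal K\to\N(\alpha_*,S_*)$ and $\mathcal C\to\N(\alpha_0,S_0)$. They carry the map $\mathcal K\to\mathcal C$ forgetting the over/under information to the homomorphism $\N(\alpha_*,S_*)\to\N(\alpha_0,S_0)$.
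\end{theor}

\subsection{Labels as pairs of signs}\label{signs}
Write $|A|=(s(A),h(A))$ according to the rule
$$a_+=(1,1),\qquad a_-=(1,-1),\qquad b_+=(-1,-1),\qquad b_-=(-1,1).$$
In $w(F)$, the number $s(A)$ is the sign of the basis $(v_1,v_2)$ and $s(A)h(A)$ is the sign of the crossing. So $h(A)=1$ exactly when the first visit to $A$ is over-going. The definitions of Sect.\ \ref{words} now read: $\tau(s,h)=(-s,h)$, and $(|A|,|B|,|C|)\in S_*$ if and only if
\begin{equation}\label{S}
s(A)=s(B)=s(C)\quad\text{and}\quad (h(A),h(B),h(C))\neq\pm(1,-1,1).
\end{equation}
The same formulas describe $\tau$ and $S_0$ on $\alpha_0$ if we put $a=(1,1)$ and $b=(-1,1)$. We therefore prove both bijections at once. From now on a {\it diagram} is a pointed knot diagram and $S=S_*$, or a diagram is a pointed curve and $S=S_0$. In the second case $h=1$ throughout, and all conditions on $h$ and on over-going branches are void.

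\section{Diagrams versus polygons}

\subsection{The surface of a nanoword}

\begin{lemma}\label{surface}
Every nanoword $w$ is the nanoword of a diagram, and this diagram is unique up to stable homeomorphism.
\end{lemma}

\begin{proof}
For each letter $A$ take an oriented disc with two directed diameters, one for each entry of $A$, crossing as prescribed by $s(A)$ and $h(A)$. Take one more oriented disc, with one directed diameter and the origin at its center. Order the diameters cyclically: first the one through the origin, then the others as in $w$. Join the end of each diameter to the beginning of the next by a band, compatibly with the orientations of the discs. This gives an oriented surface $N_w$. The diameters and the cores of the bands form a diagram $F_w\subset N_w$ with nanoword $w$.

A regular neighborhood of any diagram with nanoword $w$ splits into discs and bands in the same pattern. Matching the discs with their diameters, and then extending over the bands, gives a stable homeomorphism to $F_w$.
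\end{proof}

\subsection{Polygons and turns}\label{polygons}
A {\it polygon} in a nanoword is a family of one, two, or three non-overlapping pairs of consecutive entries, called {\it sides}, of the following kind. A {\it monogon} has one side $AA$. A {\it bigon} has two sides, each equal to $AB$ or $BA$. A {\it triangle} has three sides which are, from left to right,
$$AB \text{ or } BA,\qquad AC\text{ or }CA,\qquad BC\text{ or }CB.$$
The letters involved are the {\it vertices}. The {\it move} at a monogon or a bigon deletes its sides. The {\it move} at a triangle reverses each of its sides and keeps the labels.

Go around a polygon in either direction. Give a side the sign $1$ if it is traversed from left to right and $-1$ otherwise. At a vertex $X$ we arrive at one entry of $X$ along a side of sign $e$, and we leave from the other entry along a side of sign $e'$. The {\it turn} at $X$ is
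\begin{equation}\label{turn}
\begin{cases}
\phantom{-}ee's(X)&\text{if we arrive at the first entry of $X$,}\\
-ee's(X)&\text{if we arrive at the second entry of $X$.}
\end{cases}
\end{equation}
Going around in the other direction negates all turns. A polygon is {\it movable} if
\begin{itemize}
\item[(a)] all its turns are equal, and
\item[(b)] $h(A)=h(B)$ for a bigon, and $(h(A),h(B),h(C))\neq\pm(1,-1,1)$ for a triangle with vertices named as above.
\end{itemize}
The move at a triangle negates the signs of all sides. So it changes no turn and preserves movability.

\begin{lemma}\label{faces}
Two diagrams are stably equivalent if and only if their nanowords are related by moves at movable polygons and their inverses.
\end{lemma}

\begin{proof}
The sides of a polygon in $w(F)$ are edges of $F$ missing the origin. They form a simple closed curve $\gamma$ which switches branches at each vertex. Let $v,v'$ be the tangent vectors of $F$ on the branches of arrival and departure. Then $\gamma$ arrives in the direction $ev$ and leaves in the direction $e'v'$, and \eqref{turn} is the sign of the basis $(ev,e'v')$. Thus the turn is $1$ where $\gamma$ turns left and $-1$ where it turns right.

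A Reidemeister move, read in a direction that does not add crossings, takes place in a small neighborhood of a {\it face}: a disc $\Delta$ with one, two, or three corners such that $\Delta\cap F=\partial\Delta$ is a polygon. A face with one corner always admits the move. With two corners, the same strand must go over at both. With three corners, the relation ``goes over'' on the three strands must not be cyclic. Since $h(X)=1$ means that the earlier strand goes over the later one at $X$, these requirements are precisely (b). Condition (a) holds because $\partial\Delta$ turns towards $\Delta$ at every corner. The first and second Reidemeister moves delete the corners. The third one interchanges the two crossings on each strand, and any two strands still cross with the same $s$ and $h$. Hence a Reidemeister move acts on $w(F)$ as the move at a movable polygon. Stable homeomorphisms do not change $w(F)$. This proves the ``only if'' part.

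Conversely, let $w'$ be obtained from $w$ by the move at a movable polygon, and let $\gamma\subset F_w$ be the corresponding curve. By (a), we can direct $\gamma$ so that it turns left at every vertex. Then no branch of $F_w$ leaves $\gamma$ on its left. So the part of $N_w$ to the left of $\gamma$ is an annulus, which meets $F_w$ only in $\gamma$ and whose other boundary circle lies in $\partial N_w$. Glue a disc to that circle. Now $\gamma$ bounds a face, which admits a Reidemeister move by (b). The resulting diagram has nanoword $w'$. By Lemma \ref{surface}, any two diagrams with nanowords $w$ and $w'$ are stably equivalent.
\end{proof}

\subsection{Example}
The nanoword $ABCABC$ with $|A|=|C|=a_+$ and $|B|=b_+$ comes from a trefoil. Its triangle $AB,CA,BC$ has three equal turns but violates (b). Switching the crossing $B$ gives $|B|=b_-$ and makes the triangle movable. The move produces $BAACCB$, which (H1) reduces to the empty word.

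\section{Polygons versus homotopy}

\subsection{The homotopy moves}
Call a triangle {\it standard} if its sides, from left to right, are $AB,AC,BC$ or $BA,CA,CB$.

\begin{lemma}\label{dictionary}
Every monogon is movable. A bigon is movable if and only if $|B|=\tau(|A|)$. A standard triangle is movable if and only if $(|A|,|B|,|C|)\in S$.
\end{lemma}

\begin{proof}
A monogon has only one turn. In a bigon the product $ee'$ is the same at both vertices, and we arrive once at a first entry and once at a second entry. So (a) says that $s(A)=-s(B)$, while (b) says that $h(A)=h(B)$. In the triangle $AB,AC,BC$, traversed as $A\to B\to C\to A$, only the side $AC$ has sign $-1$, and only at $B$ do we arrive at a first entry. The turns are therefore $s(A),s(B),s(C)$, and (a), (b) become \eqref{S}. Reversing all three sides does not affect movability.
\end{proof}

\subsection{Triangles}

\begin{lemma}\label{triangles}
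The move at a movable triangle preserves the homotopy class.
\end{lemma}

\begin{proof}
Regard each side as an arrow from its left letter to its right letter. Some two of the three arrows are consecutive, so the sides of a triangle $T$ can be written as $PX,\,XQ,\,u$, in some order of appearance. If $u=QP$, we call $T$ {\it cyclic}; any of its sides can then play the role of $u$. If $u=PQ$, we call $u$ the {\it long side}. A triangle whose long side appears between the other two is standard.

Let $T$ be movable. Write the nanoword as $[PX,XQ,u]$, displaying only the three places where it will change, and let $u^-$ be $u$ reversed. Take new letters $Y,Z$ with $|Y|=\tau(|X|)$ and $|Z|=|X|$. Then
\begin{equation}\label{flip}
\begin{aligned}
{}[PX,\ XQ,\ u]&\simeq[Z\,\underline{YP}\,X,\ X\,\underline{QY}\,Z,\ \underline{u}]\\
&\mapsto[ZPYX,\ XYQZ,\ u^-]\simeq[ZP,\ QZ,\ u^-].
\end{aligned}
\end{equation}
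The first step inserts $ZY$ and $YZ$, and the last step deletes $YX$ and $XY$. Both are moves (H2), whatever the order of the three places. The middle step is the move at the underlined triangle $T'$. After renaming $Z$ as $X$, the last word is the result of the move at $T$.

The triangle $T'$ is movable. Indeed, its sides occupy the same three places as those of $T$, with $Y$ in the role of $X$. As $h(Y)=h(X)$, condition (b) persists. Passing from the circuit $P\to X\to Q\to P$ to $P\to Y\to Q\to P$ negates the signs of the two sides other than $u$, and $s(Y)=-s(X)$. By \eqref{turn}, all three turns are negated, so (a) persists.

Thus the lemma holds for $T$ if it holds for $T'$, whose sides are $QY,\,YP,\,u$. If $T$ is cyclic, take for $u=QP$ the side that appears between the other two. It is the long side of $T'$, so $T'$ is standard, and the move at $T'$ is (H3) by Lemma \ref{dictionary}. If $T$ is not cyclic, then $u=PQ$, so $T'$ is cyclic and the previous case applies.
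\end{proof}

\subsection{Bigons}

\begin{lemma}\label{bigons}
The move at a movable bigon preserves the homotopy class.
\end{lemma}

\begin{proof}
By Lemma \ref{dictionary}, $|B|=\tau(|A|)$. If the sides are $AB$ and $BA$, the move is (H2). If both sides are $AB$, take a new letter $E$ with $|E|=|A|$. Then
\begin{equation}\label{kink}
xAByABz\simeq x\,\underline{AE}\,\underline{EB}\,y\,\underline{AB}\,z\simeq xEABEyBAz\simeq xEEyz\simeq xyz
\end{equation}
by (H1), Lemma \ref{triangles}, (H2), and (H1). The underlined triangle is movable because $h$ is the same at its three vertices, and its turns along $A\to E\to B\to A$ are the equal numbers $s(A),\,s(E),\,-s(B)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{dictionary}, each homotopy move is a move at a movable polygon or its inverse. Conversely, moves at movable polygons preserve the homotopy class, by (H1) and Lemmas \ref{triangles} and \ref{bigons}. So Lemma \ref{faces} says that diagrams $F,F'$ are stably equivalent if and only if $w(F)\simeq w(F')$. The two maps of the theorem are therefore well defined and injective. They are surjective by Lemma \ref{surface}. Finally, by the definition of $w(F)$, forgetting the over/under information in $F$ erases the subscripts of the labels and changes nothing else. \qed

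\section{Links}

\subsection{Nanophrases}
A {\it nanophrase} is a nanoword cut into a sequence of words $(w_1|\cdots|w_k)$, some of which may be empty. Its homotopy moves are (H1)--(H3), where no displayed pair of letters may straddle a cut. Consider a link diagram with $k$ ordered components and an origin on each. Reading the components in turn gives a nanophrase over $\alpha_*$. Stable equivalence of such diagrams respects the order and the origins, and its Reidemeister moves avoid all the origins.

\begin{theor}[Turaev \cite{tu2}]
This construction induces a bijection from the stable equivalence classes of ordered pointed link diagrams to the homotopy classes of nanophrases for $(\alpha_*,S_*)$.
\end{theor}

\begin{proof}
In Lemma \ref{surface}, take one disc with an origin for each $w_i$ and close up each $w_i$ separately. In Sect.\ \ref{polygons}, require every side to lie within one $w_i$, and let the order of entries be that of $w_1\cdots w_k$. Computations \eqref{flip} and \eqref{kink} insert letters only next to or inside a side, and we put them in the word containing that side. The rest of Sect.\ 3 and 4 applies word for word.
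\end{proof}

\end{document}
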